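\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand*\dif{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Comass}{\mathbf L}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the duality between tight forms and calibrated laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{calibrations, laminations, functions of least gradient, $p$-Laplacian}
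\subjclass[2020]{primary: 35J94; secondary: 53C38, 49Q20}

\begin{document}
\begin{abstract}
Backus showed that, on a closed oriented manifold of dimension $d$, the $p$-harmonic representatives of a nonzero class in $H^{d-1}$ subconverge as $p \to \infty$ to a form which, after scaling, calibrates a function of least gradient. He also characterized the measured laminations which this form calibrates. We give short proofs of these theorems. The form and the function come from a single limit, controlled by H\"older's inequality. The characterization, which holds in every dimension, expresses the vanishing of one nonnegative measure. For $d \leq 7$ we construct the lamination directly from the classical regularity of area-minimizing boundaries and Harnack's inequality.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{An \texorpdfstring{$L^\infty$}{L-infinity} problem and its dual}
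Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $d \geq 2$. A natural variational problem is to find the smallest representative, in the $L^\infty$ norm, of a class $\rho \in H^{d-1}(M, \RR)$. We write $\Comass(\rho)$ for the infimum of this norm. When $d = 2$ the problem is that of best Lipschitz maps to the circle, which Daskalopoulos and Uhlenbeck \cite{DU20} studied as a model for Thurston's stretch maps \cite{Thu98}.

Backus \cite{Bac24a} approaches the problem through the system
\begin{equation}\label{ptight}
\dif F = 0, \qquad \dif^*(|F|^{p-2} F) = 0.
\end{equation}
Its solutions are called \emph{$p$-tight}, and their weak limits along sequences $p \to \infty$ are called \emph{tight}. His main theorem pairs a tight form with a solution of the dual problem, in which one minimizes total variation.

\begin{theorem}[{\cite[Theorem 1.1]{Bac24a}}]\label{main}
Every nonzero $\rho \in H^{d-1}(M, \RR)$ has a tight representative $F$ with $\|F\|_{L^\infty} = \Comass(\rho)$. The universal cover $\tilde M$ carries a nonconstant function $u$ of least gradient, whose derivative descends to $M$, such that $\dif u \wedge F$ is a well-defined Radon measure and
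\begin{equation}\label{duality}
\dif u \wedge F = \|F\|_{L^\infty} |\dif u|.
\end{equation}
\end{theorem}

Here $|\dif u|$ is the total variation measure. As in \cite{Bac24a}, the function $u$ will be a limit of $q$-harmonic conjugates of the $p$-tight forms, where $1/p + 1/q = 1$.

\subsection{Calibrations and transverse measures}
The identity (\ref{duality}) has a geometric meaning. A measured oriented lamination is said to be \emph{dual} to $\rho$ if all of its leaves are calibrated by $F/\|F\|_{L^\infty}$, for some tight representative $F$ of $\rho$.

\begin{corollary}[{\cite[Corollary 1.4]{Bac24a}}]\label{existence}
If $d \leq 7$, then some measured oriented lamination is dual to any given nonzero class $\rho \in H^{d-1}(M, \RR)$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.5]{Bac24a}}]\label{characterization}
For a nonzero class $\rho \in H^{d-1}(M, \RR)$ and a measured oriented lamination $\kappa$, these conditions are equivalent:
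\begin{enumerate}
\item $\kappa$ is dual to $\rho$.
\item As $\lambda$ runs through all measured oriented laminations,
$$\Comass(\rho) = \sup_\lambda \frac{\langle \rho, [\lambda]\rangle}{\Mass(\lambda)} = \frac{\langle \rho, [\kappa]\rangle}{\Mass(\kappa)}.$$
\item The Ruelle--Sullivan current of $\kappa$ lifts to $\dif u$, where $u$ is a function of least gradient on $\tilde M$ and $\langle \rho, \dif u\rangle = \Comass(\rho) \Mass(\dif u)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.6]{Bac24a}}]\label{converse}
A measured oriented lamination whose current has least mass in its homology class is dual to some nonzero class.
\end{corollary}

The last two results are stated in \cite{Bac24a} for $d \leq 7$, but we will not need that hypothesis. The separate results of that paper on $C^1$ solutions of the limiting PDE are not considered here.

The purpose of this note is to prove the four statements above with less work. We know of two earlier routes to Theorem \ref{main}. The proof in \cite{Bac24a} estimates the energy of $q$-harmonic functions by the stable norm, shows that their periods converge, and passes to the limit in a renormalized convex duality identity. Alternatively, one can use the Hahn--Banach duality of Federer \cite{Fed74}, as in \cite{Bac24b}. This gives an optimal form and an optimal current, but tight forms and their conjugates then need a separate limiting argument. We use neither route. Once the conjugate $1$-form is scaled to have unit $L^q$ norm, the Euler--Lagrange equation says that its pairing with $\rho$ is the minimal $L^p$ norm. Since that pairing is cohomological it survives weak limits, and the theorem follows.

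The larger saving concerns laminations. The papers \cite{Bac24a, Bac24b} obtain them from \cite[Theorem B]{Bac23}, whose proof uses curvature estimates for stable minimal hypersurfaces, lower bounds on stability radii, and a general theorem on disjoint minimal hypersurfaces of bounded curvature. We use none of these. The level sets of $u$ form a totally ordered, hence compact, family, which makes their normal field continuous; Harnack's inequality then gives the flow boxes. Also, to pass from almost every leaf to every leaf, we use lower semicontinuity of the perimeter where \cite{Bac24a} uses a regularized Poincar\'e lemma. Beyond textbook facts about $BV$ functions and de Rham cohomology, we quote only the two classical theorems in Appendix \ref{appendix}, and these are needed only for Corollary \ref{existence}.

The individual devices have precedents:
\begin{enumerate}
\item Dual measures arise as limits of normalized $L^p$ Euler--Lagrange equations in work of Evans and Yu \cite{EY05}, Daskalopoulos and Uhlenbeck \cite{DU20}, and Katzourakis and Moser \cite{KM24}. Section \ref{tight} is an instance of this method.
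\item The product $\dif u \wedge F$ and the bound for it are due to Anzellotti \cite{Anz83}.
\item Bombieri, De Giorgi and Giusti \cite{BDG69} showed that level sets of least gradient functions minimize area. Chambolle, Goldman and Novaga \cite{CGN14} used, on the torus, that calibrations pass to level sets and to their limits.
\item Solomon \cite{Sol86} combined the convergence theory of minimizers with Harnack's inequality to show that minimal foliations are Lipschitz. Colding and Minicozzi \cite[Appendix B]{CM04} filled the gaps of a lamination by linear interpolation. Both ideas are used in \cite{Bac23}, and we use them too.
\item Auer and Bangert \cite{AB01} announced a lamination structure for minimizing currents, and Bangert and Cui \cite{BC17} found calibrated laminations for continuous optimal forms.
\end{enumerate}

\subsection{Outline of the paper}
In \S\ref{prelims} we define the product $\dif u \wedge F$ and prove the basic properties of calibrated functions. In \S\ref{tight} we prove Theorem \ref{main}. In \S\ref{lams} we prove Theorem \ref{characterization} and the two corollaries.

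\section{Preliminaries}\label{prelims}
\subsection{Notation}
A \emph{$1$-current} $T$ is a $1$-form whose coefficients are Radon measures. Its total variation measure is $|T|$ and its mass is $\Mass(T) := |T|(M)$. We identify $d$-forms with measures.

If $T$ is closed, we put $\langle \rho, T\rangle := \int_M T \wedge G$ for any smooth $G \in \rho$. This is the value of $\rho$ on the Poincar\'e dual of $[T]$. By Poincar\'e duality, an integrable $(d-1)$-form $F$ is closed and represents $\rho$ exactly when
\begin{equation}\label{represents}
\int_M \alpha \wedge F = \langle \rho, \alpha\rangle \quad \text{for all smooth closed $1$-forms } \alpha.
\end{equation}

By de Rham's theorem, a closed $1$-current can be written $T = \alpha + \dif v$, with $\alpha$ smooth and closed and $v \in BV(M)$. So $T$ lifts to $\dif u$ for a \emph{primitive} $u \in BV_\loc(\tilde M)$. Such a function is \emph{equivariant}: deck transformations change it by constants. We write $\dif u$ for $T$ as well. An equivariant function $u$ has \emph{least gradient} if $\Mass(\dif u) \leq \Mass(\dif u + \dif w)$ for all $w \in BV(M)$.

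\subsection{Calibrated functions}
Let $U$ be open in $M$ or $\tilde M$, let $F$ be a bounded closed $(d-1)$-form on $U$, and let $v \in BV_\loc(U)$. We define $\dif v \wedge F := \dif(vF)$ in the sense of distributions, so that
$$\int \chi \dif v \wedge F = -\int v \dif \chi \wedge F$$
for every test function $\chi$. As $F$ is closed, adding a constant to $v$ changes nothing. Local primitives therefore define $T \wedge F$ for every closed $1$-current $T$ on $M$.

\begin{lemma}\label{product}
The distribution $\dif v \wedge F$ is a Radon measure, and $|\dif v \wedge F| \leq \|F\|_{L^\infty} |\dif v|$. If $F$ represents $\rho$ on $M$, then $\int_M T \wedge F = \langle \rho, T\rangle$ for every closed $1$-current $T$.
\end{lemma}
\begin{proof}
Let $\chi$ be supported in a chart, and mollify the coefficients of $F$ there. The resulting forms $F_\varepsilon$ are smooth and closed, and converge to $F$ almost everywhere. Since the metric is continuous, $|F_\varepsilon| \leq \|F\|_{L^\infty} + o(1)$ on $\supp \chi$. By dominated convergence,
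$$\left|\int v \dif \chi \wedge F\right| = \lim_{\varepsilon \to 0} \left|\int \chi \dif v \wedge F_\varepsilon\right| \leq \|F\|_{L^\infty} \int |\chi| \, |\dif v|,$$
which proves the first claim. For the second, write $T = \alpha + \dif v$. Then $T \wedge F = \alpha \wedge F + \dif(vF)$. Test against $\chi = 1$ and use (\ref{represents}).
\end{proof}

\begin{definition}
Let $F$ be a \emph{calibration}, that is, a closed $(d-1)$-form with $\|F\|_{L^\infty} = 1$. The \emph{defect} of $v \in BV_\loc(U)$ is the nonnegative measure
$$\delta(v) := |\dif v| - \dif v \wedge F.$$
We call $v$ \emph{calibrated} if $\delta(v) = 0$, and we call a set $E$ calibrated if $1_E$ is.
\end{definition}

If $E$ is one side of a $C^1$ hypersurface $N$, then $\dif 1_E$ is the current of integration over $N$, and $\dif 1_E \wedge F$ is the trace of $F$ on $N$, as defined by the Gauss--Green formula \cite{Anz83}. So $E$ is calibrated exactly when $F$ restricts to the area form of $N$, which is what it means for $F$ to calibrate $N$.

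\begin{lemma}\label{calibrated}
Fix a calibration $F$.
\begin{enumerate}
\item If $v$ is calibrated, $W \Subset U$ is open, and $w \in BV$ has compact support in $W$, then $|\dif v|(W) \leq |\dif(v + w)|(W)$. If $F$ is defined on $M$, then calibrated equivariant functions have least gradient.
\item An $L^1_\loc$ limit of calibrated functions is calibrated.
\item Suppose that $v = \int v_k \dif \mu(k)$ converges absolutely in $L^1_\loc$, and that $|\dif v| = \int |\dif v_k| \dif \mu(k)$ is locally finite. Then $v$ is calibrated if and only if $v_k$ is calibrated for $\mu$-almost every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The measure $\dif(wF)$ has integral zero, so
$$|\dif v|(W) = \int_W \dif v \wedge F = \int_W \dif(v + w) \wedge F \leq |\dif(v + w)|(W).$$
For an equivariant function, do the same computation on $W = M$.

(2) For a test function $\chi \geq 0$,
\begin{equation}\label{defect}
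\int \chi \, \delta(v) = \int \chi \, |\dif v| + \int v \dif \chi \wedge F.
\end{equation}
On $L^1_\loc$, the first term on the right is lower semicontinuous and the second is continuous. So a limit $v$ of calibrated functions lies in $BV_\loc$ and has $\delta(v) \leq 0$.

(3) By (\ref{defect}) and Fubini's theorem, $\delta(v) = \int \delta(v_k) \dif \mu(k)$, and all these measures are nonnegative.
\end{proof}

\subsection{Laminations}
A \emph{flow box} is a bi-Lipschitz chart $\Psi: I \times J \to V \subseteq M$, with $I$ an open interval and $J \subset \RR^{d-1}$ an open box, together with a relatively closed set $K \subseteq I$ such that $\Psi(k, \cdot)$ is a $C^1$ embedding for each $k \in K$. (Restricting to compact subintervals gives the compact sets $K$ of \cite{Bac24a}.) For $k \in K$, the \emph{plaque} $N_k$ and its \emph{positive side} $E_k$ are
$$N_k := \Psi(\{k\} \times J), \qquad E_k := \Psi(\{k' \in I : k' > k\} \times J).$$

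A \emph{lamination} $\lambda$ is a nonempty closed set $S$, covered by flow boxes in which $S \cap V = \Psi(K \times J)$, whose transition maps locally send plaques to plaques. The plaques glue together into \emph{leaves}. The lamination is \emph{oriented} if the transition maps preserve positive sides; as $M$ is oriented, this orients the leaves. It is \emph{measured} if each box carries a Radon measure $\mu$ on $I$ with support $K$, and the transition maps preserve these measures.

The \emph{Ruelle--Sullivan current} of a measured oriented lamination is the closed $1$-current given in each flow box by
\begin{equation}\label{RS}
T_\lambda = \int_K \dif 1_{E_k} \dif \mu(k).
\end{equation}
We write $\Mass(\lambda) := \Mass(T_\lambda)$ and $\langle \rho, [\lambda]\rangle := \langle \rho, T_\lambda\rangle$. The plaques of a box are disjoint, so their unit conormals form a single Borel field and no cancellation occurs in (\ref{RS}):
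\begin{equation}\label{RSmass}
|T_\lambda| = \int_K |\dif 1_{E_k}| \dif \mu(k).
\end{equation}
In particular $\Mass(\lambda) > 0$.

\section{Tight forms and their conjugates}\label{tight}
\begin{proof}[Proof of Theorem \ref{main}]
The statement is invariant under constant rescaling of the metric, so assume that $\vol(M) = 1$. Let $2 \leq p < \infty$. By (\ref{represents}), the $L^p$ representatives of $\rho$ form a closed affine subspace of $L^p$, which does not contain $0$. Let $F_p$ be its element of least norm, and put
$$\ell_p := \|F_p\|_{L^p}, \qquad T_p := (-1)^{d-1} \ell_p^{1-p} |F_p|^{p-2} \star F_p.$$
For any bounded representative $G$ of $\rho$, we have $\ell_p \leq \|G\|_{L^p} \leq \|G\|_{L^\infty}$, so $\ell_p \leq \Comass(\rho)$. Differentiating $\|F_p + t(G - F_p)\|_{L^p}^p$ at $t = 0$ gives
$$\int_M T_p \wedge G = \int_M T_p \wedge F_p = \ell_p.$$
As we may add any smooth exact form to $G$, the form $T_p$ is closed. This says that $F_p$ solves (\ref{ptight}). Together with H\"older's inequality, we have shown
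\begin{equation}\label{key}
\dif T_p = 0, \qquad \langle \rho, T_p\rangle = \ell_p, \qquad \Mass(T_p) \leq \|T_p\|_{L^q} = 1.
\end{equation}

Choose a sequence $p \to \infty$ along which $\ell_p \to \ell$, $F_p \weakto F$ in $L^2$, and $T_p \weakto^* T$ as measures. Since $\|F_p\|_{L^r} \leq \ell_p$ for $r \leq p$, the forms $F_p$ converge weakly in each $L^r$ with $r < \infty$, and $\|F\|_{L^r} \leq \ell$. Thus $F$ is tight, and $\|F\|_{L^\infty} \leq \ell \leq \Comass(\rho)$. By (\ref{represents}), $F$ represents $\rho$, so
$$\|F\|_{L^\infty} = \ell = \Comass(\rho) > 0.$$

By (\ref{key}), $T$ is closed, $\langle \rho, T\rangle = \ell$, and $\Mass(T) \leq 1$. Let $u$ be a primitive of $T$; it is nonconstant because $\ell > 0$. By Lemma \ref{product}, the measure $\ell |\dif u| - \dif u \wedge F$ on $M$ is nonnegative, and its total mass is
$$\ell \, \Mass(T) - \langle \rho, T\rangle \leq 0.$$
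So it vanishes, which is (\ref{duality}). Then $u$ is calibrated by $F/\ell$, and has least gradient by Lemma \ref{calibrated}(1).
\end{proof}

\begin{remark}
The primitive $u_q$ of $T_p$ is $q$-harmonic, because $|T_p|^{q-2} \star T_p$ is a constant multiple of $F_p$. Normalize $u_q$ and $u$ to have mean zero on a fixed ball. By (\ref{key}), Poincar\'e's inequality and Rellich's theorem, along our sequence $u_q \weakto^* u$ in $BV_\loc$, and $u_q \to u$ in $L^r_\loc$ for $1 \leq r < d/(d-1)$. This is the convergence of conjugates in \cite[\S3]{Bac24a}, where $u_q/\ell_p$ is used in place of $u_q$.
\end{remark}

\section{Calibrated laminations}\label{lams}
\subsection{Proof of Theorem \ref{characterization}}
\begin{proposition}\label{leaves}
Let $F$ be a calibration on $M$, let $\lambda$ be a measured oriented lamination, and let $u$ be a primitive of $T_\lambda$. Then $u$ is calibrated if and only if every leaf of $\lambda$ is calibrated.
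\end{proposition}
\begin{proof}
Work in a flow box, shrunk so that $\mu$ is finite. Up to a constant, $u = \int_K 1_{E_k} \dif \mu(k)$. By (\ref{RSmass}) and Lemma \ref{calibrated}(3), $u$ is calibrated there exactly when $\mu$-almost every $E_k$ is. The map $k \mapsto 1_{E_k}$ is continuous into $L^1$, so by Lemma \ref{calibrated}(2), the set of $k$ for which $E_k$ is calibrated is closed in $K$. Since $\supp \mu = K$, this set has full measure exactly when it is all of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{characterization}]
Put $L := \Comass(\rho)$, take $F$ from Theorem \ref{main}, and measure defects using $F/L$. If $\lambda$ is a measured oriented lamination and $u$ is a primitive of $T_\lambda$, then by Lemma \ref{product},
\begin{equation}\label{gap}
L \, \Mass(\lambda) - \langle \rho, [\lambda]\rangle = L \int_M \delta(u) \geq 0.
\end{equation}
Hence (2) is equivalent to
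\begin{equation}\label{equality}
\langle \rho, [\kappa]\rangle = L \, \Mass(\kappa).
\end{equation}
If (\ref{equality}) holds, then by (\ref{gap}) a primitive of $T_\kappa$ is calibrated. This gives (1) by Proposition \ref{leaves}, and (3) by Lemma \ref{calibrated}(1). Conversely, (\ref{equality}) is part of (3). Finally, if (1) holds with a tight form $F'$, then Proposition \ref{leaves} and Lemma \ref{product} give $\langle \rho, [\kappa]\rangle = \|F'\|_{L^\infty} \Mass(\kappa) \geq L \, \Mass(\kappa)$, and (\ref{equality}) follows from (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
Let $\kappa$ be the lamination. The infimum of the mass in a class is a seminorm on the finite-dimensional space $H^1(M, \RR)$. A supporting functional at $[T_\kappa]$ is a class $\rho \in H^{d-1}(M, \RR)$ such that $\langle \rho, T\rangle \leq \Mass(T)$ for all closed $T$, with equality for $T_\kappa$. In particular $\rho \neq 0$. Taking $T = \dif u$ from Theorem \ref{main} shows that $\Comass(\rho) \leq 1$. So $\langle \rho, [\kappa]\rangle \geq \Comass(\rho) \Mass(\kappa)$, and (\ref{gap}) gives (\ref{equality}).
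\end{proof}

\subsection{Constructing the lamination}
Corollary \ref{existence} follows from Theorem \ref{main}, Proposition \ref{leaves}, and the next result.

\begin{proposition}
Let $d \leq 7$, let $F$ be a calibration on $M$, and let $u$ be a nonconstant calibrated equivariant function. Then $\dif u$ is the Ruelle--Sullivan current of a measured oriented lamination.
\end{proposition}
\begin{proof}
\emph{Step 1: the normal field.}
Let $\mathscr E$ consist of the subsets $\{u > t\}$ and $\{u \geq t\}$ of $\tilde M$, for $t \in [-\infty, \infty]$. This family is totally ordered by inclusion and closed under monotone limits. So each sequence in $\mathscr E$ has a monotone subsequence, which converges in $L^1_\loc$ to a member of $\mathscr E$.

The layer cake and coarea formulas read
\begin{equation}\label{coarea}
u = \int_\RR \left(1_{\{u > t\}} - 1_{\{t < 0\}}\right) \dif t, \qquad |\dif u| = \int_\RR |\dif 1_{\{u > t\}}| \dif t.
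\end{equation}
By Lemma \ref{calibrated}(3), $\{u > t\}$ is calibrated for almost every $t$. Every $E \in \mathscr E$ is a monotone limit of such sets, so it is calibrated and minimizing, by Lemma \ref{calibrated}(2) and (1). Using Theorem \ref{regularity}(1), we replace each $E$ by its representative which is open with smooth minimal boundary. The family remains totally ordered.

Let $S := \bigcup_{E \in \mathscr E} \partial E$. Nested smooth domains have the same inward unit conormal at any common boundary point, so these conormals define a field $\nu$ on $S$. Suppose that $x_n \in \partial E_n$ and $x_n \to x$. Along a subsequence, $E_n \to E \in \mathscr E$, and Theorem \ref{regularity}(2) gives $x \in \partial E$ and $\nu(x_n) \to \nu(x)$. So $S$ is closed and $\nu$ is continuous. Since $u$ is constant on a ball exactly when every $1_E$ is, $S = \supp \dif u$.

\emph{Step 2: graphs.}
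Fix $x_0 \in S$, and take coordinates $(y, s) \in \RR^{d-1} \times \RR$ centered at $x_0$ in which $\nu(x_0) = \dif s$. Let $B_r$ denote the ball $\{|y| < r\}$, and let $C := B_{2r} \times (-2r, 2r)$. Choose $r$ so small that $\overline C$ lies in the chart and embeds in $M$, and that on $S \cap C$, $\nu$ is a positive multiple of $\dif s - \xi \cdot \dif y$ with $|\xi| \leq 1/4$.

Let $E \in \mathscr E$. An upward vertical segment in $C$ can meet $\partial E$ only by crossing transversally into $E$, so it does so at most once. Thus $\partial E \cap C$ is the graph of a smooth function $f$ on an open subset of $B_{2r}$, with $|\nabla f| \leq 1/4$. Suppose that $\partial E$ contains a point $(y_0, s_0) \in B_r \times [-r, r]$. Along any segment from $y_0$ in $B_{2r}$, we have $|f| \leq r + 3r/4$ for as long as $f$ is defined. As $\partial E$ is closed, $f$ is then defined on all of $B_{2r}$, and $E \cap C = \{s > f(y)\}$.

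\emph{Step 3: the distance between graphs.}
Any two such functions are ordered, say $f \leq \hat f$. Both are critical points of the area $\int W(y, f, \nabla f) \dif y$, where $g$ is the metric and
$$W(y, s, \xi) := \sqrt{\det g} \; |\dif s - \xi \cdot \dif y|_g.$$
This integrand is smooth, and $W_{\xi\xi}$ is positive definite. Subtracting the two Euler--Lagrange equations, we find that $h := \hat f - f \geq 0$ solves
$$\partial_i(a^{ij} \partial_j h + b^i h) = b^i \partial_i h + eh \quad \text{on } B_{2r}.$$
Here $a, b, e$ are the averages of $W_{\xi\xi}, W_{\xi s}, W_{ss}$ over the segment from $(y, f, \nabla f)$ to $(y, \hat f, \nabla \hat f)$. That segment lies in the compact set $\overline C \times \{|\xi| \leq 1/4\}$, so the coefficient bounds and the ellipticity constant do not depend on $f, \hat f$. By Theorem \ref{harnack}, there is a single constant $c \geq 1$ such that $h(0)/c \leq h \leq c \, h(0)$ on $B_r$.

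In particular, $f|_{B_r}$ is determined by $k := f(0)$, and we call it $f_k$. It is defined for every $k$ in the compact set $K_0 := \{k \in [-r, r] : (0, k) \in S\}$, and for $k < k'$ in $K_0$,
\begin{equation}\label{bilip}
f_k(0) = k, \qquad |\nabla f_k| \leq \frac{1}{4}, \qquad \frac{k' - k}{c} \leq f_{k'} - f_k \leq c(k' - k).
\end{equation}

\emph{Step 4: flow boxes.}
For each $y \in B_r$, extend $k \mapsto f_k(y)$ to $\RR$, affinely across the bounded components of $\RR \setminus K_0$ and with slope $1$ on the two unbounded ones. Then (\ref{bilip}) holds for all real $k < k'$. So $\Psi(k, y) := (y, f_k(y))$ is a bi-Lipschitz map of $\RR \times B_r$ onto $B_r \times \RR$. Let $I := (-r/2, r/2)$, let $J \subset B_r$ be an open box about $0$, and put $K := K_0 \cap I$ and $V := \Psi(I \times J)$.

We have $V \subset B_r \times (-3r/4, 3r/4)$. So if $\partial E$ contains a point $\Psi(k, y)$ of $V$, it is a graph as in Step 2, with $|f(0)| \leq r$. Then $f(0) \in K_0$, and $f(0) = k$ because $\Psi$ is injective. We conclude:
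\begin{equation}\label{plaque}
\text{if $E \in \mathscr E$ and $\partial E$ meets $V$, then $\partial E \cap V = N_k$ and $E \cap V = E_k$ for some $k \in K$.}
\end{equation}
Every $k \in K$ occurs in this way. So $S \cap V = \Psi(K \times J)$, and $\Psi$ is a flow box about $x_0$. By (\ref{plaque}), the transition maps between such boxes locally send plaques to plaques and preserve positive sides.

\emph{Step 5: the transverse measure.}
Whenever $\partial \{u > t\}$ meets $V$, let $k(t) \in K$ be the label given by (\ref{plaque}). For other $t$, the function $1_{\{u > t\}}$ is constant on $V$. The function $k(t)$ is nondecreasing and is defined on an interval; let $\mu$ be the pushforward of Lebesgue measure under it. By (\ref{coarea}), in $V$,
$$\dif u = \int_K \dif 1_{E_k} \dif \mu(k), \qquad |\dif u| = \int_K |\dif 1_{E_k}| \dif \mu(k).$$
The areas of the plaques are bounded below, so the second formula shows that $\mu$ is finite. It also shows that $S \cap V = \Psi(\supp \mu \times J)$, so $\supp \mu = K$.

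The measure of a set of plaques is the Lebesgue measure of the set of $t$ such that $\partial \{u > t\}$ contains one of them. By (\ref{plaque}), if plaques of two boxes intersect, then $\partial \{u > t\}$ contains both or neither. So the transition maps preserve $\mu$. Deck transformations only add constants to $u$, so the whole structure descends to $M$. It is a measured oriented lamination, and the first formula above says that its Ruelle--Sullivan current is $\dif u$.
\end{proof}

\appendix
\section{Two classical theorems}\label{appendix}
Let $X$ be an oriented smooth Riemannian manifold without boundary. Call $E \subseteq X$ \emph{minimizing} if $1_E \in BV_\loc(X)$ and $|\dif 1_E|(W) \leq |\dif(1_E + w)|(W)$ whenever $W \Subset X$ is open and $w \in BV$ has compact support in $W$. The following is the interior regularity theory of De Giorgi, Simons and Federer, together with the convergence theorem that accompanies it; see \cite[\S\S24, 34, 37]{Sim83} and \cite[5.3.14]{Fed69}.

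\begin{theorem}\label{regularity}
Suppose that $\dim X \leq 7$.
\begin{enumerate}
\item Up to a null set, a minimizing set is an open set with smooth, possibly empty, boundary of zero mean curvature.
\item Let $E_n$ and $E$ be minimizing sets, so normalized, with $1_{E_n} \to 1_E$ in $L^1_\loc$. If $x_n \in \partial E_n$ and $x_n \to x \in X$, then $x \in \partial E$, and the inward unit conormal of $E_n$ at $x_n$ converges to that of $E$ at $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Harnack's inequality, {\cite[Theorem 8.20 and Corollary 8.21]{GT01}}]\label{harnack}
Let $h \in W^{1,2}(B_{2r})$ be a nonnegative solution of
$$\partial_i(a^{ij} \partial_j h + b^i h) = \beta^i \partial_i h + eh,$$
where the coefficients are bounded and measurable and $(a^{ij})$ is uniformly positive definite. Then $\sup_{B_r} h \leq c \inf_{B_r} h$, where $c$ depends only on $r$, the dimension, the ellipticity constant, and the bounds on the coefficients.
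\end{theorem}

\end{document}
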